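\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ue}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\Ka}{K}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}

\begin{document}
\title{Primitive enveloping algebras of infinite-dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
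Jacobson asked which Lie algebras $\g$ have a primitive enveloping algebra $\Ue(\g)$, and Ooms gave the answer in finite dimension. We solve this problem for all locally finite complex Lie algebras of countable dimension: $\Ue(\g)$ is primitive if and only if, for every finite-dimensional ideal $\af$ of $\g$, the algebraic hull of $\g$ has an open orbit in $\af^*$. We prove the same criterion for all solvable Lie algebras of countable dimension, and for all those whose enveloping algebra is not an Ore domain. In each of these classes, therefore, $\Ue(\g)$ has a faithful simple module as soon as $\g$ has no nonzero finite-dimensional ideal.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. An associative algebra is primitive if it has a faithful simple module. In~\cite[p.~23]{J} Jacobson asked which finite-dimensional Lie algebras $\g$ have a primitive enveloping algebra $\Ue(\g)$. Ooms~\cite{O1, O2} showed that this happens exactly when the algebraic adjoint group of $\g$ has an open orbit in $\g^*$. His theorem is now part of the description of all primitive ideals of $\Ue(\g)$ due to Dixmier and Moeglin~\cite{D2, Mo2}.

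This paper treats Jacobson's problem for Lie algebras of countable dimension. Our first concern is with locally finite Lie algebras, that is, with unions of arbitrary chains of finite-dimensional Lie algebras.

Several families have been studied before. Penkov and Petukhov~\cite{PP1} determined the simple highest weight $\mathfrak{sl}(\infty)$-modules with zero annihilator, and later classified the primitive ideals of $\Ue(\mathfrak{sl}(\infty))$~\cite{PP2}. Ignatyev and Petukhov~\cite{IP} extended the orbit method to locally nilpotent Lie algebras, and for nil-Dynkin algebras they decided which of the resulting primitive ideals vanish. The locally nilpotent case of our results belongs to that theory. For general Lie algebras, Bergen and Passman~\cite{BP1, BP2} developed $\Delta$-methods, which control semi-invariants and linear identities in $\Ue(\g)$. We know of no earlier primitivity criterion covering all locally finite, or all solvable, Lie algebras. The parallel questions for group algebras are classical, see~\cite{FS} for locally finite groups and~\cite{Br} for solvable groups.

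The finite-dimensional theory does not pass to the limit. If $\dim\g<\infty$ and $\Ue(\g)$ is primitive, then the nonzero prime ideals have nonzero intersection, so a faithful simple module has to avoid only one ideal. Already for $\mathfrak{sl}(\infty)$ this intersection is zero, and infinitely many ideals must be avoided at once.

We prove that Ooms's condition nevertheless remains correct, provided that it is imposed on each finite-dimensional ideal of $\g$. The condition is necessary for every $\g$, and it always reduces the ideals to be avoided to a countable list. For locally finite $\g$ we then choose pairwise commuting elements in these ideals, using the centres of the enveloping algebras along a chain of subalgebras. A generic character of these elements yields the required module. An intersection theorem carries the result over to solvable Lie algebras, and a separate argument handles all $\g$ for which $\Ue(\g)$ is not an Ore domain.

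We do not settle the problem for all Lie algebras of countable dimension. In particular, we cannot decide it for the Lie algebra of polynomial vector fields on the line.

Section~\ref{Spre} collects the tools, and the results are stated in Section~\ref{Sstate}. Sections~\ref{Sred},~\ref{Slf} and~\ref{Sext} contain the proofs. In Section~\ref{Sfurther} we treat some further Lie algebras and show that countability cannot be dropped.

\section{Preliminaries}\label{Spre}

\subsection{Notation}
Except in Example~\ref{Eunc}, all Lie algebras have at most countable dimension. Ideals of associative algebras are two-sided and modules are left modules. Since $\Ue(\g)$ has an anti-automorphism, its primitivity and its Ore property do not depend on the side.

We write $\Sa(\g)$ for the symmetric algebra of $\g$ and $\Ka(\g)$ for its field of fractions; $\g$ acts on both by derivations. A nonzero $a\in\Ue(\g)$ has a degree $\deg a$ and a symbol $\sigma(a)\in\Sa^{\deg a}(\g)$. The symmetrization $\omega:\Sa(\g)\to\Ue(\g)$ is an isomorphism of $\g$-modules. It maps $\Sa(\kk)$ onto $\Ue(\kk)$ for each subalgebra $\kk$, and $\sigma(\omega(f))=f$ for homogeneous $f\ne0$.

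Let $a, c\in\Ue(\g)$ be nonzero and let $x\in\g$. Expanding the commutators, we see that
\begin{equation}\label{Ecomm}
\text{if }ac=ca,\text{ then }\quad axc=cxa\iff a[x,c]=c[x,a].
\end{equation}
Comparing the components of degree $\deg a+\deg c$, we see that
\begin{equation}\label{Esymb}
a[x,c]=c[x,a]\quad\text{implies}\quad x\cdot\big(\sigma(a)/\sigma(c)\big)=0.
\end{equation}

\subsection{Semi-invariants}
Let $\kk$ be a subalgebra of $\g$. A nonzero vector $v$ in a $\kk$-module is a {\it $\kk$-semi-invariant of weight $\lambda\in\kk^*$} if $y\cdot v=\lambda(y)v$ for all $y\in\kk$. Denote by $\Fin(\kk)$ the sum of all finite-dimensional $\ad\kk$-stable subspaces of $\g$. It is a subalgebra. If $\kk$ is an ideal then so is $\Fin(\kk)$, because $V+[x,V]$ is $\ad\kk$-stable whenever $V$ is and $x\in\g$.

The next lemma is of a type familiar from~\cite{BP1, BP2}.

\begin{lemma}\label{Lsemi}
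a) Each $\kk$-semi-invariant of $\Sa(\g)$ lies in $\Sa(V)$ for a finite-dimensional $\ad\kk$-stable subspace $V\subset\g$.

b) Each nonzero $\kk$-invariant $\varphi\in\Ka(\g)$ equals $f/g$, where $f,g\in\Sa(\g)$ are $\kk$-semi-invariants of the same weight. If $\varphi$ is a ratio of homogeneous polynomials, then $f$ and $g$ can be taken homogeneous.
\end{lemma}
\begin{proof}
a) We may assume that the semi-invariant $f$ is homogeneous of degree $d\ge1$, and view it as a symmetric tensor. Contraction with $f$ is a map $(\g^*)^{\otimes(d-1)}\to\g$ which is $\kk$-equivariant up to a twist by the weight of $f$. Its image $V$ is finite dimensional and $\ad\kk$-stable, and $f\in\Sa(V)$.

b) Write $\varphi=f/g$ in lowest terms. For $y\in\kk$ we have $g\,(y\cdot f)=f\,(y\cdot g)$, so $f$ divides $y\cdot f$. As $\deg(y\cdot f)\le\deg f$, we get $y\cdot f=\lambda(y)f$ with $\lambda(y)\in\C$, and then $y\cdot g=\lambda(y)g$. The last claim holds because divisors of homogeneous polynomials are homogeneous.
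\end{proof}

We need one substantial fact from the finite-dimensional theory.

\begin{theorem}[Moeglin~\cite{Mo1}]\label{TMo}
If $\mathfrak l$ is a finite-dimensional Lie algebra, then every nonzero ideal of $\Ue(\mathfrak l)$ contains an $\mathfrak l$-semi-invariant for the adjoint action.
\end{theorem}

\subsection{The open orbit condition}
For a finite-dimensional ideal $\af$ of $\g$, let $G_\af$ be the smallest algebraic subgroup of $GL(\af)$ whose Lie algebra contains the operators $\ad x|_\af$, $x\in\g$. This group is connected.

\begin{definition}
The Lie algebra $\g$ satisfies the {\it open orbit condition} if $G_\af$ has an open orbit in $\af^*$ for every finite-dimensional ideal $\af$ of $\g$.
\end{definition}

If $\dim\g<\infty$, it suffices to test $\af=\g$, and we recover the condition of Ooms.

\begin{lemma}\label{Lorb}
The open orbit condition holds if and only if $\Ka(\g)^\g=\C$.
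\end{lemma}
\begin{proof}
By Lemma~\ref{Lsemi}, $\Ka(\g)^\g$ is the union of the fields $\Ka(\af)^\g$ over all finite-dimensional ideals $\af$. The stabilizer in $GL(\af)$ of $\varphi\in\Ka(\af)$ is an algebraic subgroup whose Lie algebra consists of the operators killing $\varphi$. Hence $\Ka(\af)^\g=\Ka(\af)^{G_\af}$. By Rosenlicht's theorem~\cite{R}, this field equals $\C$ exactly when $G_\af$ has an open orbit in $\af^*$.
\end{proof}

\subsection{The Baire property}
\begin{definition}
An algebra $A$ has the {\it Baire property} if, for every sequence $I_1, I_2,\dots$ of nonzero ideals, there is a simple $A$-module which is annihilated by no $I_n$.
\end{definition}

We will use the following observation. Suppose that some $A$-module contains a vector $v\ne0$ with $v\in I_nv$ for all $n$. Then no $I_n$ annihilates any simple quotient of $Av$, and such quotients exist. Conversely, if $M$ is simple and $I_nM\ne0$, then $I_nv=M$ for each nonzero $v\in M$.

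\begin{lemma}\label{Lup}
Let $\h$ be a subalgebra of $\g$ such that every nonzero ideal of $\Ue(\g)$ has nonzero intersection with $\Ue(\h)$. If $\Ue(\h)$ has the Baire property, then so does $\Ue(\g)$.
\end{lemma}
\begin{proof}
Given nonzero ideals $I_n$ of $\Ue(\g)$, choose a simple $\h$-module $M$ annihilated by no $I_n\cap\Ue(\h)$, and a nonzero $v\in M$. The vector $w=1\otimes v$ of $\Ue(\g)\otimes_{\Ue(\h)}M$ is nonzero by the Poincar\'e--Birkhoff--Witt theorem, and $w\in I_nw$ for all $n$.
\end{proof}

\begin{lemma}\label{Lgen}
Let $A$ be a domain of at most countable dimension, and let $b_1, b_2,\dots$ be an infinite sequence of nonzero elements of $A$. Assume that either

a) the elements $b_n$ commute pairwise, or

b) the sum $\sum_nAb_n$ is direct.\\
Then some $A$-module contains a vector $v\ne0$ such that $b_nv\in\C^\times v$ for all $n$.
\end{lemma}
\begin{proof}
Fix a basis of $A$ containing $1$, and a countable subfield $k\subset\C$ containing the structure constants and the coordinates of all $b_n$. The $k$-span $A_0$ of the basis is a domain, and $A=A_0\otimes_k\C$. Note that $\C$ has uncountable transcendence degree over $k$.

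a) The algebra $B=k[b_1,b_2,\dots]\subset A_0$ is a countable commutative domain. Hence its field of fractions $F$ has a $k$-embedding $\chi:F\to\C$. Regard $\C$ as a $B$-module via $\chi$. Then
$$A_0\otimes_B\C=(A_0\otimes_BF)\otimes_F\C$$
is a module over $A_0\otimes_k\C=A$. The vector $v=1\otimes1$ is nonzero, because $A_0$ is a torsion-free right $B$-module. Moreover, $b_nv=\chi(b_n)v$ and $\chi(b_n)\ne0$.

b) We use a leading term argument in the manner of Formanek~\cite{F}. Choose $t_1,t_2,\ldots\in\C$ algebraically independent over $k$. It suffices to show that the left ideal $\sum_nA(1-t_nb_n)$ does not contain $1$. Suppose that it does. Apply a $k(t_1,t_2,\dots)$-linear projection of $\C$ onto $k(t_1,t_2,\dots)$ and clear denominators. This gives an identity
$$p=\sum_{n=1}^Nr_n(1-t_nb_n),\qquad 0\ne p\in k[t_1,t_2,\dots],\quad r_n\in A_0[t_1,t_2,\dots].$$
Let $d$ be the largest total degree of the $r_n$ in the variables $t_i$, and let $r_n'$ be the component of $r_n$ of degree $d$. The component of $p$ of degree $d+1$ equals $-\sum_nt_nr_n'b_n$, which is nonzero by the directness assumption. Any nonzero coefficient of this component is a scalar lying in $\sum_{n\le N}Ab_n$. Therefore $b_{N+1}\in\sum_{n\le N}Ab_n$, contrary to directness.
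\end{proof}

\subsection{Shortest elements of an ideal}
\begin{lemma}\label{Lshort}
Let $\kk$ be an ideal of $\g$, and let $I$ be a nonzero ideal of $\Ue(\g)$. There exist nonzero $a\in I$ and $c\in\Ue(\kk)$ such that
\begin{equation}\label{Epair}
auc=cua\quad\text{for all }u\in\Ue(\kk).
\end{equation}
If $[\g,\g]\subset\kk$, one has in addition $axc=cxa$ for all $x\in\g$.
\end{lemma}
\begin{proof}
Let $F_d$ be the span of the products $ux_1\cdots x_j$ with $u\in\Ue(\kk)$, $x_i\in\g$ and $j\le d$, and put $F_{-1}=0$. Then
$$F_d/F_{d-1}\cong\Ue(\kk)\otimes\Sa^d(\g/\kk).$$
Since $\kk$ is an ideal, left and right multiplications by $\Ue(\kk)$ act on the first factor only. The operators $\ad x$, $x\in\g$, preserve $F_d$ and act on the quotient as on a tensor product.

Take the least $d$ with $I\cap F_d\ne0$, so that $I\cap F_d$ embeds in $F_d/F_{d-1}$. Write the image of $a\in I\cap F_d$ as $\sum_mc_m\otimes m$, where $m$ runs over the monomials in a fixed basis of $\g/\kk$. Choose $a\ne0$ with the fewest nonzero coefficients $c_m$, and let $c=c_{m_0}$ be one of these coefficients.

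For $u\in\Ue(\kk)$, the element $auc-cua\in I\cap F_d$ has image $\sum_m(c_muc-cuc_m)\otimes m$. The term with $m=m_0$ vanishes, so this element is zero by the choice of $a$. This proves~(\ref{Epair}), and in particular $ac=ca$.

If $[\g,\g]\subset\kk$, then $\g$ acts trivially on $\g/\kk$. Thus $a[x,c]-c[x,a]\in I\cap F_d$ has image $\sum_m(c_m[x,c]-c[x,c_m])\otimes m$, and it is zero for the same reason. Now apply~(\ref{Ecomm}).
\end{proof}

\section{Statements of Main Results}\label{Sstate}

\begin{theorem}\label{T1}
Let $\g$ be a locally finite Lie algebra of at most countable dimension. Then $\Ue(\g)$ is primitive if and only if $\g$ satisfies the open orbit condition.
\end{theorem}

\begin{theorem}\label{T2}
The same equivalence holds for a Lie algebra $\g$ of at most countable dimension in each of the following cases:

a) $\g$ has a locally finite ideal which contains its own centralizer;

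b) every nonzero quotient of $\g$ has a nonzero locally finite ideal (for instance, $\g$ is solvable);

c) $\Ue(\g)$ is not an Ore domain (for instance, $\g$ contains a free Lie algebra of rank two).
\end{theorem}

\begin{corollary}\label{C}
Let $\g$ be as in Theorem~\ref{T1} or Theorem~\ref{T2}.

a) If $\g$ has no nonzero finite-dimensional ideal, then $\Ue(\g)$ is primitive. This applies to every simple locally finite Lie algebra of countably infinite dimension.

b) If $\g=[\g,\g]$, then $\Ue(\g)$ is primitive if and only if its centre is $\C$.
\end{corollary}

Both theorems rest on the following reduction, which needs no hypothesis on the structure of $\g$.

\begin{proposition}\label{Pred}
Let $\g$ have at most countable dimension. Then $\Ue(\g)$ is primitive if and only if $\g$ satisfies the open orbit condition and $\Ue(\g)$ has the Baire property.
\end{proposition}

Proposition~\ref{Pred} is established in Section~\ref{Sred}. What is then left is to verify the Baire property. We do this for Theorem~\ref{T1} in Section~\ref{Slf}, and for Theorem~\ref{T2} in Section~\ref{Sext}, where Corollary~\ref{C} is also deduced.

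\section{Proof of Proposition~\ref{Pred}}\label{Sred}

The case $\g=0$ is trivial, so let $\g\ne0$. We derive the proposition from two statements.

\begin{proposition}\label{Pnec}
If $\Ue(\g)$ is primitive, then $\Ka(\g)^\g=\C$.
\end{proposition}

\begin{proposition}\label{Pcount}
If $\Ka(\g)^\g=\C$, then there are nonzero elements $u_1,u_2,\ldots\in\Ue(\g)$ such that every nonzero ideal of $\Ue(\g)$ contains some $u_n$.
\end{proposition}

Indeed, a primitive algebra clearly has the Baire property, so Proposition~\ref{Pnec} and Lemma~\ref{Lorb} give one implication. For the other, apply the Baire property to the ideals generated by the elements $u_n$. We obtain a simple module whose annihilator contains no $u_n$, and hence is zero.

\subsection{Proof of Proposition~\ref{Pnec}}
Let $M$ be a faithful simple module, and let $\varphi\in\Ka(\g)^\g$ be nonzero. By Lemma~\ref{Lsemi}, $\varphi=f/g$ for semi-invariants $f,g$ of the same weight $\lambda$. The elements $a=\omega(f)$ and $c=\omega(g)$ satisfy
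$$ax=(x-\lambda(x))a,\qquad cx=(x-\lambda(x))c\qquad\text{for }x\in\g.$$
Thus the kernel and the image of $c$ in $M$ are submodules, so $c$ acts bijectively. Furthermore, the operator $c^{-1}a$ commutes with $\g$. A simple module of at most countable dimension over $\C$ has only scalar endomorphisms (Dixmier's version of Schur's lemma). Hence $a-\mu c$ annihilates $M$ for some $\mu\in\C$. Then $a=\mu c$ and $\varphi=\mu$. \qed

\subsection{Proof of Proposition~\ref{Pcount}}
Throughout this subsection we assume $\Ka(\g)^\g=\C$.

\begin{lemma}\label{Lscalar}
Let $I$ be a nonzero ideal of $\Ue(\g)$. Every homomorphism of $\Ue(\g)$-bimodules $\theta:I\to\Ue(\g)$ is multiplication by a scalar.
\end{lemma}
\begin{proof}
Fix a nonzero $c\in I$ and put $a=\theta(c)$. Then $auc=\theta(cuc)=cua$ for all $u\in\Ue(\g)$. By~(\ref{Ecomm}), $a[x,c]=c[x,a]$ for all $x\in\g$. If $a\ne0$, then~(\ref{Esymb}) gives $\sigma(a)=\mu\sigma(c)$ with $\mu\in\C$. The element $a'=a-\mu c$ also satisfies $a'[x,c]=c[x,a']$. If it were nonzero, $\sigma(a')/\sigma(c)$ would be an invariant of negative degree, which is impossible. So in all cases $a=\mu c$ for some $\mu\in\C$. For any $c'\in I$ we now have $\theta(c')c=c'\theta(c)=\mu c'c$, whence $\theta(c')=\mu c'$.
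\end{proof}

Let $E$ be the algebra of operators on $\Ue(\g)$ generated by the left and right multiplications. The next argument is essentially Martindale's~\cite{Ma}; see~\cite{AB} for the use of countable families of ideals in proving primitivity.

\begin{lemma}\label{Lsep}
If $e_1,\dots,e_n\in\Ue(\g)$ are linearly independent, then there is $T\in E$ with $Te_1=\dots=Te_{n-1}=0$ and $Te_n\ne0$.
\end{lemma}
\begin{proof}
For $n=1$ take the identity. Let $n\ge2$, assume the lemma for $n-1$ elements, and let $P\subset E$ be the left ideal of operators killing $e_1,\dots,e_{n-2}$. Then $Pe_{n-1}$ is a nonzero ideal of $\Ue(\g)$. If the required $T$ does not exist, the rule $Te_{n-1}\mapsto Te_n$, $T\in P$, is a well-defined bimodule homomorphism on this ideal. By Lemma~\ref{Lscalar}, $P$ kills $e_n-\mu e_{n-1}$ for some $\mu\in\C$. This contradicts the lemma for the $n-1$ elements $e_1,\dots,e_{n-2},e_n-\mu e_{n-1}$.
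\end{proof}

Now let $e_1,e_2,\dots$ be a basis of $\Ue(\g)$. Choose $T_n\in E$ for $e_1,\dots,e_n$ as in Lemma~\ref{Lsep}, and set $u_n=T_ne_n$. Any nonzero ideal contains an element of the form $e_n+\sum_{i<n}\mu_ie_i$. It therefore contains the image of this element under $T_n$, which is $u_n$. \qed

\section{Proof of Theorem~\ref{T1}}\label{Slf}

In view of Proposition~\ref{Pred}, we have to show that the enveloping algebra of a locally finite Lie algebra has the Baire property. By Lemma~\ref{Lgen}~a), this is a consequence of the following result.

\begin{proposition}\label{Pcomm}
Let $\h$ be a locally finite Lie algebra, and let $I_1,I_2,\dots$ be nonzero ideals of $\Ue(\h)$. Then there exist nonzero elements $b_n\in I_n$ which commute pairwise.
\end{proposition}

We first treat the derived algebra $\h'=[\h,\h]$, and then $\h$ itself.

\subsection{A commutative subalgebra meeting all ideals}
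Write $\h$ as the union of a chain $\h_1\subset\h_2\subset\dots$ of finite-dimensional subalgebras. Then $\h'$ is the union of the chain $\h_m'=[\h_m,\h_m]$. Let $\Gamma\subset\Ue(\h')$ be the subalgebra generated by the centres of all $\Ue(\h_m')$. It is commutative, since the centre of $\Ue(\h_m')$ commutes with $\Ue(\h_l')$ for $l\le m$. For $\mathfrak{sl}(\infty)$, nonzero ideals are detected by such centres in~\cite[Section~4.1]{PP1}. The same device works for an arbitrary chain.

\begin{lemma}\label{LGT}
Every nonzero ideal $J$ of $\Ue(\h')$ has nonzero intersection with $\Gamma$.
\end{lemma}
\begin{proof}
Choose $m$ with $J\cap\Ue(\h_m')\ne0$. By Theorem~\ref{TMo}, this intersection contains an $\h_m'$-semi-invariant $\gamma$, of weight $\lambda$ say. Let $\h_m=\mathfrak s\oplus\mathfrak r$ be a Levi decomposition, so that $\h_m'=\mathfrak s\oplus[\h_m,\mathfrak r]$. The weight $\lambda$ vanishes on $\mathfrak s$, because $\mathfrak s$ is perfect. The elements of $[\h_m,\mathfrak r]$ act nilpotently on every finite-dimensional $\h_m$-module, and so locally nilpotently on $\Ue(\h_m)$. Hence $\lambda$ vanishes on them as well. Thus $\gamma$ is central in $\Ue(\h_m')$, and $\gamma\in\Gamma$.
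\end{proof}

\subsection{Proof of Proposition~\ref{Pcomm}}
The algebra $\Ue(\h)$ is the union of a chain of Noetherian domains, so it is an Ore domain. Let $Q$ be its division ring of fractions and $Z$ the centre of $Q$.

Apply Lemma~\ref{Lshort} to the ideal $\h'$ of $\h$ and to $I_n$. We obtain nonzero $a_n\in I_n$ and $c_n\in\Ue(\h')$ with $a_nc_n=c_na_n$ and $a_nxc_n=c_nxa_n$ for all $x\in\h$. This means that $z_n=c_n^{-1}a_n=a_nc_n^{-1}$ commutes with $\h$, so $z_n\in Z$. Consequently,
$$J_n=\{u\in\Ue(\h')\mid z_nu\in I_n\}$$
is an ideal of $\Ue(\h')$, and it is nonzero since it contains $c_n$. By Lemma~\ref{LGT}, there is a nonzero $\gamma_n\in J_n\cap\Gamma$. The elements $b_n=z_n\gamma_n\in I_n$ are nonzero, and they all lie in the commutative subalgebra of $Q$ generated by $Z$ and $\Gamma$. \qed

\begin{example}
Let $\g$ have a basis $x,v_1,v_2,\dots$ with $[v_i,v_j]=0$ and $[x,v_i]=\lambda_iv_i$, where all $\lambda_i\ne0$. Each finite-dimensional ideal lies in one of the ideals $\af_n=\mathrm{span}\{v_1,\dots,v_n\}$. The group $G_{\af_n}$ is a torus of dimension $\dim_{\mathbb Q}\sum_{i\le n}\mathbb Q\lambda_i$. Hence $\Ue(\g)$ is primitive if and only if the $\lambda_i$ are linearly independent over $\mathbb Q$.
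\end{example}

\section{Proof of Theorem~\ref{T2} and Corollary~\ref{C}}\label{Sext}

Again only the Baire property has to be checked. For part a), combine Section~\ref{Slf} and Lemma~\ref{Lup} with the two propositions below.

\begin{proposition}\label{Pint}
Let $\h$ be an ideal of $\g$ with $\Fin(\h)\subset\h$. Then every nonzero ideal of $\Ue(\g)$ has nonzero intersection with $\Ue(\h)$.
\end{proposition}

\begin{proposition}\label{Pideal}
Let $\kk$ be a locally finite ideal of $\g$ containing its centralizer. Then $\h=\kk+\Fin(\kk)$ is a locally finite ideal of $\g$, and $\Fin(\h)\subset\h$.
\end{proposition}

Proposition~\ref{Pint} plays the role of Zalesskii's intersection theorem for solvable groups~\cite[Chapter~9]{Pa}. For related results on enveloping algebras see~\cite{BP1, BP2}.

\subsection{Proof of Proposition~\ref{Pint}}
Call $(a,c)$ a {\it commuting pair} if $a\in\Ue(\g)$, $0\ne c\in\Ue(\h)$ and $auc=cua$ for all $u\in\Ue(\h)$. By Lemma~\ref{Lshort}, it is enough to prove that $a\in\Ue(\h)$ for every commuting pair.

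Fix an ordered basis of a complement to $\h$ in $\g$, and let $C$ be the left $\Ue(\h)$-submodule of $\Ue(\g)$ generated by the nonconstant ordered monomials in this basis. Then $\Ue(\g)=\Ue(\h)\oplus C$. Write $a_+$ for the component of $a$ in $C$. If $a_+\ne0$, the integer
$$\delta(a)=\deg a-\deg a_+$$
is nonnegative. Assume that there is a commuting pair with $a_+\ne0$, and choose one with minimal $\delta(a)$.

By~(\ref{Ecomm}) and~(\ref{Esymb}), the fraction $\sigma(a)/\sigma(c)$ is $\h$-invariant. Lemma~\ref{Lsemi} gives $\sigma(a)/\sigma(c)=f/g$, where $f,g$ are homogeneous $\h$-semi-invariants of the same weight $\lambda$, both lying in $\Sa(\Fin(\h))\subset\Sa(\h)$. Put $s=\omega(f)$ and $t=\omega(g)$. Let $\tau$ be the automorphism of $\Ue(\h)$ with $\tau(y)=y+\lambda(y)$ for $y\in\h$. Then
$$ws=s\tau(w),\qquad wt=t\tau(w)\qquad\text{for }w\in\Ue(\h).$$
Taking $w=t$, we find first $\tau(t)=t$ and then $ts=st$. It follows that $swt=tws$ for all $w\in\Ue(\h)$.

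Set $a'=ta-sc$ and $c'=tc$. For $u\in\Ue(\h)$ we have
$$a'uc'=t\,a(ut)c-s(cu)t\,c=t\,c(ut)a-t(cu)s\,c=c'ua',$$
so $(a',c')$ is a commuting pair. Moreover, $a'_+=ta_+\ne0$. On the other hand, $\sigma(t)\sigma(a)=\sigma(s)\sigma(c)$, so $\deg a'<\deg t+\deg a$. Hence $\delta(a')<\delta(a)$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{Pideal}}
We know that $\h$ is an ideal, and $\Fin(\h)\subset\Fin(\kk)\subset\h$ because $\kk\subset\h$. Let $V\subset\g$ be a finite-dimensional $\ad\kk$-stable subspace, and let $\ff$ be the subalgebra generated by $V$. We claim that $\dim\ff<\infty$.

The space $W=[\kk,V]$ is finite dimensional and lies in $\kk$. The elements $x\in\g$ with $[x,\kk]\subset W$ form a subalgebra containing $V$, so $[\ff,\kk]\subset W$. The centralizer $\kk_1$ of $V$ in $\kk$ has finite codimension in $\kk$ and commutes with $\ff$. Hence the adjoint action gives a linear map from $\ff$ to the finite-dimensional space $\mathrm{Hom}(\kk/\kk_1,W)$. Its kernel $\mathfrak z$ centralizes $\kk$, so $\mathfrak z\subset\kk$ and $[\ff,\mathfrak z]\subset W$. As $\mathfrak z$ has finite codimension in $\ff$, the space $[\ff,\ff]$ is finite dimensional. So is $\ff=V+[\ff,\ff]$.

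The subalgebra $\ff$ is $\ad\kk$-stable. Therefore $\kk_0+\ff$ is a finite-dimensional subalgebra for every finite-dimensional subalgebra $\kk_0$ of $\kk$. Each finite subset of $\h$ lies in a subalgebra of this form. \qed

\subsection{Proof of Theorem~\ref{T2}~b)}
By Zorn's lemma, $\g$ has a maximal locally finite ideal $\kk$. We show that $\kk$ contains its centralizer $\mathfrak c$, so that part a) applies.

Assume that $\mathfrak c\not\subset\kk$. Choose an ideal $\mathfrak m\supset\kk$ which is maximal subject to $\mathfrak m\cap(\mathfrak c+\kk)=\kk$. Then $\mathfrak m\ne\g$, so $\g/\mathfrak m$ has a nonzero locally finite ideal $\mathfrak l/\mathfrak m$. Put $\nn=\mathfrak l\cap\mathfrak c$. The ideal $\nn+\kk=\mathfrak l\cap(\mathfrak c+\kk)$ is strictly larger than $\kk$ by the choice of $\mathfrak m$. The quotient $\nn/(\nn\cap\kk)$ embeds in $\mathfrak l/\mathfrak m$, and $\nn\cap\kk$ is central in $\nn$. Thus a finitely generated subalgebra of $\nn$ has a centre of finite codimension. Its derived algebra is then finite dimensional, and so is the subalgebra itself. Hence $\nn$ is locally finite. Since $[\nn,\kk]=0$, the ideal $\nn+\kk$ is locally finite too, contrary to the maximality of $\kk$. \qed

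\subsection{Proof of Theorem~\ref{T2}~c)}
Put $A=\Ue(\g)$, and choose nonzero $p,q\in A$ with $Ap\cap Aq=0$. The sum $\sum_{n\ge0}Apq^n$ is direct: if $\sum_nr_npq^n=0$, then $r_0p\in Aq$, so $r_0=0$, and we may cancel $q$ and repeat. Given nonzero ideals $I_n$, pick nonzero $a_n\in I_n$ and set $b_n=a_npq^n\in I_n$. Lemma~\ref{Lgen}~b) applies to these elements and yields the Baire property.

Finally, suppose that $x,y\in\g$ freely generate a subalgebra $\ff$. The map $\Ue(\ff)^2\to\Ue(\ff)$, $(u,v)\mapsto ux+vy$, is injective, and $A$ is a free right $\Ue(\ff)$-module. Hence $Ax\cap Ay=0$, and $A$ is not an Ore domain. \qed

\subsection{Proof of Corollary~\ref{C}}
In part a) the open orbit condition holds trivially. In part b) every semi-invariant has weight zero, so by Lemma~\ref{Lsemi} the field $\Ka(\g)^\g$ is the field of fractions of $\Sa(\g)^\g$. The symmetrization identifies $\Sa(\g)^\g$ with the centre of $\Ue(\g)$ as a vector space, and Lemma~\ref{Lorb} completes the proof. \qed

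\section{On Lie algebras outside the scope of the main theorems}\label{Sfurther}

A locally finite subalgebra can meet all ideals of $\Ue(\g)$ without being an ideal of $\g$. This gives one more case of the criterion.

\begin{proposition}\label{Pnil}
Let $\nn$ be a subalgebra of $\g$ such that each element of $\g$ is killed by $(\ad\nn)^k$ for some $k$. If $\Fin(\nn)$ is locally finite, then $\Ue(\g)$ is primitive if and only if $\g$ satisfies the open orbit condition.
\end{proposition}
\begin{proof}
By the Leibniz rule, each element of $\Ue(\g)$ is killed by $(\ad\nn)^k$ for some $k$. Hence a nonzero ideal contains a nonzero $\nn$-invariant $a$. Lemma~\ref{Lsemi}~a), applied to $\omega^{-1}(a)$, shows that $a\in\Ue(\Fin(\nn))$. Now use Section~\ref{Slf}, Lemma~\ref{Lup} and Proposition~\ref{Pred}.
\end{proof}

\begin{example}
Let $W_n$ be the Lie algebra of derivations of $\C[t_1,\dots,t_n]$, and let $n\ge2$. The abelian subalgebra $\nn=\C[t_2,\dots,t_n]\,\partial_1$ lowers the degree in $t_1$, so it satisfies the first hypothesis of Proposition~\ref{Pnil}. For $\xi\in W_n$, the map
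$$f\mapsto[f\partial_1,\xi]=f[\partial_1,\xi]-\xi(f)\partial_1,\qquad f\in\C[t_2,\dots,t_n],$$
is a differential operator, so it has finite rank only if it is zero. In that case $\xi\in\nn$. Thus $\Fin(\nn)=\nn$. As $W_n$ is simple and infinite dimensional, $\Ue(W_n)$ is primitive.
\end{example}

The next example, modelled on the primitive rings with large centres in~\cite{F}, shows that Theorem~\ref{T1} fails in uncountable dimension.

\begin{example}\label{Eunc}
Let $\g$ have a basis consisting of $z$ and of $x_\mu,y_\mu$ for $\mu\in\C$, the only nonzero brackets being $[x_\mu,y_\mu]=-[y_\mu,x_\mu]=y_\mu$. This Lie algebra is locally finite and solvable, and the ideal $\C z$ violates the open orbit condition. Let $M$ be the polynomial ring over $\C(z)$ in the variables $x_\mu$. Let $z$ and $x_\mu$ act by multiplication, and let $y_\mu$ act as $(z-\mu)^{-1}$ times the shift $x_\mu\mapsto x_\mu-1$. Monomials in the variables and the shifts are linearly independent over $\C(z)$, so $M$ is faithful.

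By applying the difference operators $(z-\mu)y_\mu-1$, we find a nonzero element of $\C(z)$ in any nonzero submodule. On $\C(z)$ the elements $z$ and $y_\mu$ generate all multiplication operators. The submodule therefore contains $\C(z)$ and equals $M$. Thus $\Ue(\g)$ is primitive.
\end{example}

It remains open whether the open orbit condition is sufficient for every Lie algebra of countable dimension. By Theorem~\ref{T2}, a counterexample must have an Ore enveloping algebra, and none of its locally finite ideals can contain its own centralizer. The first case which our arguments do not reach is $W_1$. Here the zero ideal is rational but not locally closed (see~\cite{Ph}), and we do not know whether it is primitive.

\begin{thebibliography}{PP2}
\bibitem[AB]{AB} P.~Ara, J.~P.~Bell, {\it Primitivity of prime countable-dimensional regular algebras}, arXiv:1308.5848.
\bibitem[BP1]{BP1} J.~Bergen, D.~S.~Passman, {\it Delta methods in enveloping rings}, J. Algebra {\bf 133} (1990), 277--312.
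\bibitem[BP2]{BP2} J.~Bergen, D.~S.~Passman, {\it Delta methods in enveloping rings II}, J. Algebra {\bf 156} (1993), 494--534.
\bibitem[Br]{Br} C.~J.~B.~Brookes, {\it The primitivity of group rings of soluble groups with trivial periodic radical}, J. London Math. Soc. (2) {\bf 31} (1985), 41--47.
\bibitem[D]{D2} J.~Dixmier, {\it Id\'eaux primitifs dans les alg\`ebres enveloppantes}, J. Algebra {\bf 48} (1977), 96--112.
\bibitem[F]{F} E.~Formanek, {\it Group rings of free products are primitive}, J. Algebra {\bf 26} (1973), 508--511.
\bibitem[FS]{FS} E.~Formanek, R.~L.~Snider, {\it Primitive group rings}, Proc. Amer. Math. Soc. {\bf 36} (1972), 357--360.
\bibitem[IP]{IP} M.~Ignatyev, A.~Petukhov, {\it The orbit method for locally nilpotent infinite-dimensional Lie algebras}, arXiv:2004.01068.
\bibitem[J]{J} N.~Jacobson, {\it Structure of Rings}, Amer. Math. Soc. Colloq. Publ. {\bf 37}.
\bibitem[Ma]{Ma} W.~S.~Martindale III, {\it Prime rings satisfying a generalized polynomial identity}, J. Algebra {\bf 12} (1969), 576--584.
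\bibitem[Mo1]{Mo1} C.~Moeglin, {\it Id\'eaux bilat\`eres des alg\`ebres enveloppantes}, Bull. Soc. Math. France {\bf 108} (1980), 143--186.
\bibitem[Mo2]{Mo2} C.~Moeglin, {\it Id\'eaux primitifs des alg\`ebres enveloppantes}, J. Math. Pures Appl. {\bf 59} (1980), 265--336.
\bibitem[O1]{O1} A.~I.~Ooms, {\it On Lie algebras having a primitive universal enveloping algebra}, J. Algebra {\bf 32} (1974), 488--500.
\bibitem[O2]{O2} A.~I.~Ooms, {\it On Lie algebras with primitive envelopes, supplements}, Proc. Amer. Math. Soc. {\bf 58} (1976), 67--72.
\bibitem[Pa]{Pa} D.~S.~Passman, {\it The Algebraic Structure of Group Rings}, Wiley, 1977.
\bibitem[PP1]{PP1} I.~Penkov, A.~Petukhov, {\it Annihilators of highest weight $\mathfrak{sl}(\infty)$-modules}, Transform. Groups {\bf 21} (2016), 821--849.
\bibitem[PP2]{PP2} I.~Penkov, A.~Petukhov, {\it Primitive ideals of $\Ue(\mathfrak{sl}(\infty))$}, arXiv:1608.08934.
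\bibitem[Ph]{Ph} T.~A.~Pham, {\it Ideals of homomorphic images of the enveloping algebra of the Witt algebra}, arXiv:2610.01913.
\bibitem[R]{R} M.~Rosenlicht, {\it A remark on quotient spaces}, An. Acad. Brasil. Ci. {\bf 35} (1963), 487--489.
\end{thebibliography}

\end{document}
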